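\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RZ}{\overset{....}{R}}

\title{A Short Proof of the Discrete Convex \\
Min-Max Formula for Box-TDI Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Frank and Murota on minimizing
a separable discrete convex function over the integral points of a
box-TDI polyhedron. The integral dual solution is obtained by shrinking
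the box of slopes at a minimizer: a midpoint argument shows that the
shrinking can stop only at a single point. Nothing is used beyond the
definition of a box-TDI system and basic linear programming. The same
argument yields the Fenchel-type formula of Murota and Tamura for
integrally convex functions. We also show that the supplementary bound of
Frank and Murota on the number of positive dual components is false
without an additional hypothesis, and we prove it in a corrected form.
\end{abstract}

\section{Introduction}

Total dual integrality provides an integral certificate of optimality
when the objective function is linear. Frank and Murota \cite{FM}
discovered that box-total dual integrality does the same for every
integer-valued separable discrete convex objective. Their min-max formula
covers flows, tensions, submodular flows, and intersections of two
base-polyhedra.

Our goal is to prove this formula directly. The left and right slopes of
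the objective at a minimizer define a box, and one has to find an
integral linear objective in this box that is minimized at the same
point. We take a minimal sub-box whose slopes still make the point
optimal. If some side of it had positive length, then the two ends of the
side would be blocked by two feasible steps of zero cost. The average of
these steps would have negative cost, which is impossible. This argument,
given in Section~\ref{tool}, is the only non-routine part of the proof.

The main theorem of \cite{FM} (Theorem~3.3 there) makes three assertions:
a criterion for boundedness, the min-max formula, and the existence of an
optimal dual vector with at most $2n$ positive components, where $n$ is
the number of variables. The first two are proved in Theorem~\ref{main},
under a weaker finiteness assumption. The third is false as stated,
already for $n=1$ (Example~\ref{counter}). In Section~\ref{sparse} we
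prove it for full-dimensional polyhedra, and for all other polyhedra once
suitable redundant equations are added to the system.

\subsection{Notions and notation}

We mostly keep the notation of \cite{FM}. The ground-set $S$ has
$n\geq 1$ elements, $\chi_s$ is the unit vector of $s\in S$, and $\one$
is the all-one vector. Scalar products are written by juxtaposition, and
rounding is componentwise. We put $[f,g]:=\{x\in\R^S: f\leq x\leq g\}$,
and $\RZ:=R\cap\Z^S$ for a polyhedron $R$.

A function $\varphi:\Z\to\Z\cup\{+\infty\}$ is {\bf discrete convex} if
it is finite exactly on a non-empty interval of integers and
$\varphi(k-1)+\varphi(k+1)\geq 2\varphi(k)$ for each $k$ in this
interval. Throughout,
\[
  \Phi(z)=\sum_{s\in S}\varphi_s(z(s)) \qquad (z\in\Z^S),
\]
where each $\varphi_s$ is discrete convex. When $\Phi(z)$ is finite, the
left and right slopes at $z$ are
\[
  \ell_z(s):=\varphi_s(z(s))-\varphi_s(z(s)-1), \qquad
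  u_z(s):=\varphi_s(z(s)+1)-\varphi_s(z(s)).
\]
Here $\ell_z(s)\in\Z\cup\{-\infty\}$, $u_z(s)\in\Z\cup\{+\infty\}$, and
$\ell_z\leq u_z$. (In \cite{FM} these vectors are denoted by
$\Phi'(z-\one)$ and $\Phi'(z)$.) The {\bf discrete conjugate} of a
function $F$ on $\Z^S$ is $F^\bullet(w):=\sup\{wz-F(z):z\in\Z^S\}$.

\subsection{Starting points}

We know of two earlier proofs of the formula. Frank and Murota \cite{FM}
apply duality to an auxiliary linear program in $2n$ variables. They show
that its constraint system is box-TDI through a chain of operations:
translation, duplication of columns, negation of columns, and addition of
bounds. For duplication they quote a theorem of Edmonds and Giles
\cite{EG84}. A scaling argument then determines the optimum value.

Murota and Tamura \cite{MT22} prove a more general formula, for
integrally convex functions. They reduce it to the statement that a
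subdifferential meeting an integral box meets it in an integral point,
and they establish this by Fourier--Motzkin elimination
\cite[Sections 4.2--4.4]{MT22}. In the box-TDI case one could instead
quote the theorem of Chervet, Grappe, and Robert \cite{CGR} that the dual
of a box-TDI cone is box-integer, but that places the integrality of the
dual solution inside the quoted result.

The proof below needs no auxiliary system, no operations preserving
box-TDI-ness, no elimination, and no fractional dual solution to start
from. Two of its ideas are borrowed. Murota and Tamura
\cite[Section 4.2]{MT20} average two $\{0,\pm1\}$-vectors with opposite
entries in one coordinate and decompose the average into its integral
neighbours; they do so to detect redundant inequalities during the
elimination. Passing to a minimal object and showing that it is trivial
is the pattern of Rado's proof of Hall's theorem \cite{Rado}, and of the
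well-known proof of the Hahn--Banach theorem through minimal sublinear
functionals. Our contribution is to combine the two ideas on the box of
slopes.

\section{Box-TDI systems and polyhedra}

Let $Q$ be an integral matrix with columns indexed by $S$, let $p$ be an
integral vector, and let $R:=\{x:Qx\geq p\}$. We assume throughout that
$Qx\geq p$ is {\bf box-TDI}. This means that the maximum in
\begin{equation}\label{LP}
 \min\{cx: x\in R\cap[f,g]\}
 =\max\{yp+\alpha f-\beta g:\ yQ+\alpha-\beta=c,\ (y,\alpha,\beta)\geq0\}
\end{equation}
is attained by an integral triple whenever $c$ is integral and $f,g$ are
finite rational vectors with $R\cap[f,g]\neq\emptyset$.

In this section we fix $z^*\in\RZ$ and consider its set of feasible steps
\[
  D:=\{d\in\{0,\pm1\}^S:\ z^*+d\in R\}.
\]

\subsection{Basic properties}

The next two facts are standard, the first being due to Hoffman
\cite{Hof} and to Edmonds and Giles \cite{EG77}. We include the usual
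proofs.

\begin{proposition}\label{vertex}
For $f,g\in\Z^S$, every vertex of the polytope $R\cap[f,g]$ is integral.
\end{proposition}

\begin{proof}
Let $v$ be a vertex and let $s\in S$. Take an integral $c$ whose unique
minimizer over the polytope is $v$, and multiply it by a large integer so
that $v$ minimizes $c+\chi_s$ as well. By \eqref{LP}, both $cv$ and
$(c+\chi_s)v$ are integers, and hence so is $v(s)$.
\end{proof}

\begin{proposition}\label{dual}
If $w\in\Z^S$ and $wd\geq0$ for every $d\in D$, then there is an integral
$y\geq0$ with $yQ=w$ and $y(Qz^*-p)=0$.
\end{proposition}

\begin{proof}
Consider \eqref{LP} for $c=w$, $f=z^*-\one$, and $g=z^*+\one$. By
Proposition~\ref{vertex}, $z^*$ attains the minimum. Let
$(y,\alpha,\beta)$ be an integral dual optimum. Since $f<z^*<g$ in each
component, complementary slackness gives $\alpha=\beta=0$ as well as
$y(Qz^*-p)=0$.
\end{proof}

\subsection{The main tool}\label{tool}

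By a {\bf box} we now mean a set $[\ell,u]$ with
$\ell\in(\Z\cup\{-\infty\})^S$, $u\in(\Z\cup\{+\infty\})^S$, and
$\ell\leq u$. Its {\bf cost-function} is
\[
  \sigma(x):=\sum_{s:\,x(s)>0}u(s)x(s)+\sum_{s:\,x(s)<0}\ell(s)x(s).
\]
Every infinite term here is $+\infty$. For a bounded box we may also
write
\begin{equation}\label{sigma}
  \sigma(x)=\sum_{s\in S}\max\{\ell(s)x(s),\,u(s)x(s)\}.
\end{equation}
Call a box {\bf good} if $\sigma(d)\geq0$ for every $d\in D$.

\begin{theorem}\label{shrink}
Every good box contains an integral vector $w$ such that $wd\geq0$ for
every $d\in D$.
\end{theorem}

\begin{proof}
Replacing the bounds $\pm\infty$ by $\pm M$ for a large integer $M$ keeps
the box good, since $D$ is finite and each term $+\infty$ of $\sigma(d)$
turns into $M$. So the given box contains a bounded good box. Choose an
inclusionwise minimal one, $[\ell,u]$, and let $\sigma$ be its
cost-function. If $\ell=u$, then $w:=u$ will do. Suppose therefore that
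$\ell(s)<u(s)$ for some $s\in S$.

Lowering $u(s)$ by one lowers $\sigma(d)$ by one for the steps with
$d(s)=1$ and does not affect the other steps. The smaller box is not
good, and $\sigma$ is integer-valued on $D$, so there is a step $a\in D$
with $a(s)=1$ and $\sigma(a)=0$. In the same way, raising $\ell(s)$ by
one yields a step $b\in D$ with $b(s)=-1$ and $\sigma(b)=0$.

Let $m:=(a+b)/2$. Each summand in \eqref{sigma} is convex. The summand of
$s$ is $0$ at $m$, while the average of its values at $a$ and $b$ is
$(u(s)-\ell(s))/2>0$. Therefore
\begin{equation}\label{strict}
  \sigma(m)<\frac{\sigma(a)+\sigma(b)}{2},
\end{equation}
that is, $\sigma(m)<0$.

On the other hand, $z^*+m\in R$ by convexity. Proposition~\ref{vertex},
applied to $f=z^*+\lfloor m\rfloor$ and $g=z^*+\lceil m\rceil$, shows
that $m$ is a convex combination of members of $D$ lying in
$[\lfloor m\rfloor,\lceil m\rceil]$. No coordinate takes both signs on
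this set, so $\sigma$ is linear on it. Hence $\sigma(m)\geq0$, a
contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{shrink} and Proposition~\ref{dual} together reprove the
non-trivial direction of the main tool of Frank and Murota
\cite[Theorem 2.12]{FM}. The short deduction in the next section follows
theirs.
\end{remark}

\section{Min-max theorem for $\Phi$}

\subsection{Preparation}

A pair $(z,y)$ of integral vectors is {\bf $\Phi$-compatible} if
$\Phi(z)$ is finite and $\ell_z\leq yQ\leq u_z$. The successive
differences of $\varphi_s$ are non-decreasing, so
$\ell_z(s)\leq w(s)\leq u_z(s)$ implies
$\varphi_s(k)\geq\varphi_s(z(s))+w(s)(k-z(s))$ for all $k\in\Z$. Summing
over $s$, we get
\begin{equation}\label{subgrad}
  \Phi(x)\geq\Phi(z)+w(x-z)
  \qquad\text{for all } x\in\Z^S \text{ and } w\in[\ell_z,u_z].
\end{equation}

\begin{lemma}\label{weak}
If $(z,y)$ is $\Phi$-compatible and $y\geq0$, then
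$\Phi(x)\geq\Phi(z)-y(Qz-p)$ for every $x\in\RZ$.
\end{lemma}

\begin{proof}
Put $w=yQ$ in \eqref{subgrad} and use $yQx\geq yp$.
\end{proof}

\subsection{Main result}

Frank and Murota assume that $\Phi$ is finite on the whole non-empty set
$\RZ$. We need finiteness at one point only.

\begin{theorem}[Frank and Murota \cite{FM}]\label{main}
Let $Qx\geq p$ be a box-TDI system with $Q$ and $p$ integral, and let
$R=\{x:Qx\geq p\}$. Let $\Phi$ be an integer-valued separable discrete
convex function that is finite at some point of $\RZ$. Then $\Phi$ is
bounded from below on $\RZ$ if and only if there is a $\Phi$-compatible
pair $(z,y)$ with $z\in\RZ$ and $y\geq0$. In this case
\begin{align}
 &\min\{\Phi(z):z\in\RZ\}\nonumber\\
 &\quad=\max\{\Phi(z)-y(Qz-p):\ z\in\RZ,\ y\geq0\text{ integral},\
     (z,y)\ \Phi\text{-compatible}\}.\label{minmax}
\end{align}
A point $z^*\in\RZ$ with $\Phi(z^*)$ finite is a minimizer if and only if
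some integral $y^*\geq0$ satisfies
\begin{equation}\label{crit}
  y^*(Qz^*-p)=0, \qquad \ell_{z^*}\leq y^*Q\leq u_{z^*}.
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{weak} shows that a compatible pair with $y\geq0$ bounds $\Phi$
from below on $\RZ$, that $\min\geq\max$, and that \eqref{crit} implies
the optimality of $z^*$.

Conversely, if $\Phi$ is bounded from below on $\RZ$, then it has a
minimizer there, being integer-valued. Let $z^*$ be any minimizer. The
cost-function of the box $[\ell_{z^*},u_{z^*}]$ satisfies
\[
  \sigma(d)=\Phi(z^*+d)-\Phi(z^*)\geq0 \qquad (d\in D),
\]
so this box is good. Theorem~\ref{shrink} gives an integral $w$ in it
with $wd\geq0$ on $D$, and Proposition~\ref{dual} turns $w$ into an
integral $y^*\geq0$ satisfying \eqref{crit}. The pair $(z^*,y^*)$ is
$\Phi$-compatible and has value $\Phi(z^*)$ in \eqref{minmax}.
\end{proof}

Systems containing equations are covered by writing each equation as two
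inequalities.

\subsection{Using discrete conjugate}

The other two forms of the formula \cite[Theorems 3.8 and 3.11]{FM}
follow at once. Let $\mu_R(w):=\inf\{wx:x\in R\}$.

\begin{corollary}
If the minimum in \eqref{minmax} is finite, then it is equal to
\[
  \max\{yp-\Phi^\bullet(yQ): y\geq0\text{ integral}\}
  =\max\{\mu_R(w)-\Phi^\bullet(w): w\in\Z^S\}.
\]
\end{corollary}

\begin{proof}
Take $z^*$ and $y^*$ as in \eqref{crit}. For all $w\in\Z^S$ we have
$\Phi(z^*)\geq wz^*-\Phi^\bullet(w)\geq\mu_R(w)-\Phi^\bullet(w)$, and for
all $y\geq0$ we have $\mu_R(yQ)\geq yp$. Equality holds throughout for
$y=y^*$ and $w=y^*Q$, because \eqref{subgrad} and \eqref{crit} give
$\Phi^\bullet(y^*Q)=y^*Qz^*-\Phi(z^*)=y^*p-\Phi(z^*)$.
\end{proof}

\subsection{The number of positive components}\label{sparse}

The last assertion of \cite[Theorem 3.3]{FM} is that some optimal $y$ in
\eqref{minmax} has at most $2n$ positive components. It is derived there
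from the integer Carath\'eodory theorem of Cook, Fonlupt, and Schrijver
\cite{CFS}. That theorem requires a pointed cone, whereas the rows that
are tight at $z^*$ generate a cone containing a line when $R$ is not
full-dimensional. The assertion can indeed fail in this case.

\begin{example}\label{counter}
Let $n=1$ and consider the system
\[
  6x\geq0,\qquad 10x\geq0,\qquad -15x\geq0,
\]
for which $R=\{0\}$. Since $(1,1,1)Q=1$ and $(4,2,3)Q=-1$, every integer
$c$ equals $yQ$ for some integral $y\geq0$. Then $(y,0,0)$ is optimal in
\eqref{LP} whenever $f\leq0\leq g$, so the system is box-TDI. For
$\Phi(z)=z$, compatibility means that $6y_1+10y_2-15y_3=1$. Any two of
the coefficients have a common prime factor, so all $3>2n$ components of
$y$ must be positive.

In fact no bound in terms of $n$ exists. Given $k\geq2$ distinct primes,
let the $i$th coefficient be the product of all but the $i$th prime, and
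negate the last coefficient. The coefficients have greatest common
divisor $1$, and $y_0Q=0$ for some strictly positive integral $y_0$. So
again every integer is of the form $yQ$ with $y\geq0$ integral, but
$yQ=1$ forces $k$ positive components.
\end{example}

The only obstacle lies in the {\bf implicit equalities}, that is, the
inequalities of $Qx\geq p$ that are tight on all of $R$. Let $I$ be their
index set, let $Q_I$ be the corresponding submatrix, and let $r:=\dim R$.
The rows of $Q_I$ generate a lattice $\Lambda$ of rank $n-r$. The next
proof is the argument of \cite{CFS}, carried out modulo the linear span
$L$ of $\Lambda$.

\begin{theorem}\label{support}
Let $z^*$ be a minimizer in Theorem~{\rm\ref{main}}.
\begin{enumerate}
\item[{\rm(A)}] The vector $y^*$ in \eqref{crit} can be chosen with at
most $2r$ positive components outside $I$.
\item[{\rm(B)}] Suppose that $\Lambda$ has a basis whose members and
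their negatives are all rows of $Q_I$. Then $y^*$ can be chosen with at
most $n+r\leq2n$ positive components in total. This applies, with the
empty basis, whenever $R$ is full-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
Take an integral $y^*\geq0$ satisfying \eqref{crit} and put $w:=y^*Q$.
Let $J$ index the inequalities outside $I$ that are tight at $z^*$, and
let
\[
  Y:=\{\lambda\in\R^J:\ \lambda\geq0,\ w-\lambda Q_J\in L\}.
\]
This polyhedron contains the restriction $y^*_J$. To see that it is
bounded, take $x_0\in R$ satisfying all inequalities outside $I$
strictly, and let $v:=x_0-z^*$. Then $v$ is orthogonal to $L$, each
component of $Q_Jv$ is positive, and $\lambda Q_Jv=wv$ for all
$\lambda\in Y$.

Let $\lambda$ be a vertex of $Y$ with maximum component-sum. Apart from
non-negativity, $Y$ is defined by $r$ linear equations, so $\lambda$ has
at most $r$ positive components. The integral vector
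$c:=w-\lfloor\lambda\rfloor Q_J$ lies in
$(\lambda-\lfloor\lambda\rfloor)Q_J+L$. For $d\in D$ we have $Q_Jd\geq0$
and $Q_Id=0$, and hence $cd\geq0$. By Proposition~\ref{dual}, $c=y'Q$ for
an integral $y'\geq0$ that vanishes outside $I\cup J$.

Let $y:=y'+\lfloor\lambda\rfloor$, where $\lambda$ is extended by zeros.
Then $yQ=w$, so $y$ satisfies \eqref{crit} and $y_J\in Y$. The choice of
$\lambda$ implies
\[
  \sum_{i\in J}y'(i)\leq
  \sum_{i\in J}\bigl(\lambda(i)-\lfloor\lambda(i)\rfloor\bigr)\leq r.
\]
Thus each of $y'_J$ and $\lfloor\lambda\rfloor$ has at most $r$ positive
components, which proves (A).

Under the hypothesis of (B), the vector $y_IQ_I\in\Lambda$ is a
non-negative integral combination of at most $n-r$ rows of $Q_I$.
Replacing $y_I$ by this combination preserves \eqref{crit} and leaves at
most $2r+(n-r)$ positive components.
\end{proof}

\begin{remark}
The hypothesis of (B) can always be arranged without changing $R$. For
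each member $q$ of a basis of $\Lambda$, the function $qx$ has a constant
integral value $\gamma$ on $R$; append $qx\geq\gamma$ and
$-qx\geq-\gamma$ to the system. This leaves $\Lambda$ unchanged. The
system remains box-TDI, since an integral dual optimum in \eqref{LP} can
be extended by zeros. Thus the bound $2n$ holds for every polyhedron in
Theorem~\ref{main}, although not for every system describing it.
\end{remark}

\section{Integrally convex functions}

The shrinking argument also replaces the Fourier--Motzkin elimination in
the proof of the more general formula of \cite{MT22}. For
$F:\Z^S\to\Z\cup\{+\infty\}$ and $x\in\R^S$, let $\widetilde F(x)$ be the
minimum of $\sum_i\lambda_iF(z_i)$ over all expressions
$x=\sum_i\lambda_iz_i$ of $x$ as a convex combination of integral points
of $[\lfloor x\rfloor,\lceil x\rceil]$. Following Favati and Tardella
\cite{FT}, we call $F$ {\bf integrally convex} if $\widetilde F$ is
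convex.

\begin{theorem}[Murota and Tamura \cite{MT22}]
If $F$ is integer-valued and integrally convex and the minimum below is
finite, then
\[
  \min\{F(z)+\Phi(z):z\in\Z^S\}
  =\max\{-F^\bullet(-w)-\Phi^\bullet(w):w\in\Z^S\}.
\]
\end{theorem}

\begin{proof}
The definition of the conjugate gives $\min\geq\max$. Let $z^*$ be a
minimizer and let $h(x):=\widetilde F(z^*+x)-F(z^*)$. Now let $D$ consist
of the $\{0,\pm1\}$-vectors at which $h$ is finite, and call a box good
if $h+\sigma\geq0$ on $D$. The box $[\ell_{z^*},u_{z^*}]$ is good and, as
in Theorem~\ref{shrink}, it contains a minimal bounded good box
$[\ell,u]$. The cost-function $\sigma$ of the latter is linear on every
set $[\lfloor x\rfloor,\lceil x\rceil]$, so the definition of
$\widetilde F$ yields
\begin{equation}\label{cube}
  h(x)+\sigma(x)\geq0 \qquad\text{for all } x\in[-\one,\one].
\end{equation}
If $\ell(s)<u(s)$, minimality again gives $a,b\in D$ with $a(s)=1$ and
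$b(s)=-1$ at which $h+\sigma$ vanishes. By \eqref{strict} and the
convexity of $h$, their midpoint violates \eqref{cube}. Hence
$\ell=u=:w$.

The convex function $h(x)+wx$ is zero at the origin and non-negative near
it, so it is non-negative everywhere. Therefore
$F^\bullet(-w)=-wz^*-F(z^*)$. By \eqref{subgrad},
$\Phi^\bullet(w)=wz^*-\Phi(z^*)$. Adding these two equations completes
the proof.
\end{proof}

Murota and Tamura show in addition that a finite maximum implies a finite
minimum. We do not reprove that part of their theorem.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{CGR}
P. Chervet, R. Grappe, and L.-H. Robert,
{\it Box-total dual integrality, box-integrality, and equimodular
matrices}, Mathematical Programming, 188 (2021) 319--349.

\bibitem{CFS}
W. Cook, J. Fonlupt, and A. Schrijver,
{\it An integer analogue of Carath\'eodory's theorem},
J. Combinatorial Theory, Ser.~B, 40 (1986) 63--70.

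\bibitem{EG77}
J. Edmonds and R. Giles,
{\it A min-max relation for submodular functions on graphs},
Annals of Discrete Mathematics, 1 (1977) 185--204.

\bibitem{EG84}
J. Edmonds and R. Giles,
{\it Total dual integrality of linear inequality systems},
in: Progress in Combinatorial Optimization (W.R. Pulleyblank, ed.),
Academic Press (1984) 117--129.

\bibitem{FT}
P. Favati and F. Tardella,
{\it Convexity in nonlinear integer programming},
Ricerca Operativa, 53 (1990) 3--44.

\bibitem{FM}
A. Frank and K. Murota,
{\it A discrete convex min-max formula for box-TDI polyhedra},
Mathematics of Operations Research, 47 (2022) 1026--1047;
arXiv:2007.03507. Statements and numbering refer to the manuscript dated
January 2021.

\bibitem{Hof}
A.J. Hoffman,
{\it A generalization of max flow-min cut},
Mathematical Programming, 6 (1974) 352--359.

\bibitem{MT20}
K. Murota and A. Tamura,
{\it Integrality of subgradients and biconjugates of integrally convex
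functions}, Optimization Letters, 14 (2020) 195--208; arXiv:1806.00992.

\bibitem{MT22}
K. Murota and A. Tamura,
{\it Discrete Fenchel duality for a pair of integrally convex and
separable convex functions},
Japan Journal of Industrial and Applied Mathematics, 39 (2022) 599--630;
arXiv:2108.10502.

\bibitem{Rado}
R. Rado,
{\it Note on the transfinite case of Hall's theorem on representatives},
J. London Mathematical Society, 42 (1967) 321--324.

\end{thebibliography}
\end{document}
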